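\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varpi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
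\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title{Generalized affine Springer fibers via the split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short local proofs of Chi's theorems on the group analogues of affine Springer fibers. For a split conjugacy class, one triangular system of equations shows that the fiber meets each semi-infinite orbit in the product of a Mirkovi\'c--Vilonen intersection and an affine space. The count of irreducible components by a weight multiplicity follows at once. For an arbitrary regular semisimple class, the substitution $\vp\mapsto\vp^m$ reduces the dimension formula, equidimensionality, and the count of components for the zero coweight to the split case.
\end{abstract}
\maketitle

\section*{Introduction}
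\subsection{Background and motivation}
Let $G$ be a connected reductive group over an algebraically closed field $k$. Put $F=k((\vp))$, $\cO=k[[\vp]]$ and $K=G(\cO)$. A regular semisimple element $\ga\in G(F)$ and a dominant coweight $\la$ determine a locally closed subset
\[X_\ga^\la=\{gK\in G(F)/K\mid g^{-1}\ga g\in K\vp^\la K\}\]
of the affine Grassmannian, stable under the centralizer $G_\ga(F)$. These sets go back to Kottwitz--Viehmann \cite{KV} and Lusztig \cite{Lu}. They play the same role for spherical orbital integrals as the affine Springer fibers of \cite{KL} play on the Lie algebra.

In \cite{Chi17}, Chi conjectured that the $G_\ga(F)$-orbits of irreducible components of $X_\ga^\la$ are counted by a weight multiplicity of the dual group, and proved this for split $\ga$. The available proofs of the results stated there run as follows.
\begin{itemize}
\item For split $\ga$, the map $u\mapsto u^{-1}\ga u\ga^{-1}$ is studied on admissible subsets of a unipotent loop group, as in \cite{GHKR}. Estimates for images and preimages of congruence subgroups, and a smoothness statement for truncations, lead to a chain of three fibrations ending at a Mirkovi\'c--Vilonen intersection. See \cite{Chi17,Chi22} and the recent survey \cite{Chi26}.
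\item For general $\ga$, the Vinberg monoid and its regular centralizer give the dimension of an open ``regular locus'' \cite{Bou,Chi17}. The passage to all of $X_\ga^\la$ uses a Hitchin fibration \cite{BC,Chi22}. He \cite{He23} gave a local proof of the dimension formula, starting from the formulas for affine Deligne--Lusztig varieties and for affine Springer fibers.
\item For $\la=0$, the argument of \cite{KL} controls the components of top dimension. Smaller components are excluded by equidimensionality. Even for Lie algebras, the proof of this in \cite{Ngo} is global, and \cite[\S4]{Chi26} reports that no local one is known.
\end{itemize}
More recently, He \cite{He25} counted the top-dimensional components when the Newton point is integral, and Shimada \cite{Sh} did so in general. They use the Chen--Zhu formula for affine Deligne--Lusztig varieties. The aim of this paper is to prove the theorems of \cite{Chi17} without any of this machinery.

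\subsection{Main results}
The hypotheses are those of \cite{Chi17}: the derived group of $G$ is simply connected, and the order of the Weyl group is invertible in $k$. Put
\[\delta(\ga,\la)=\langle\rho,\la\rangle+\tfrac12\bigl(d(\ga)-c(\ga)\bigr),\]
where
\begin{itemize}
\item $2\rho$ is the sum of the positive roots;
\item $d(\ga)=\val\det(1-\Ad\ga\mid\fg(F)/\fg_\ga(F))$;
\item $c(\ga)$ is the rank of $G$ minus the $F$-split rank of $G_\ga$.
\end{itemize}

\begin{thmA}
$X_\ga^\la$ is a scheme locally of finite type over $k$, and each of its irreducible components has dimension $\delta(\ga,\la)$.
\end{thmA}

This is Proposition~\ref{finite} together with Theorem~\ref{dimension}. It contains the dimension theorem of \cite{Chi17}, which concerns the open regular locus, and also the stronger theorem quoted there from \cite{BC}.

Let $\nu_\ga$ be the dominant Newton point of $\ga$. Let $m_{\la\mu}$ be the multiplicity of the weight $\mu$ in the irreducible representation of the dual group with highest weight $\la$. Chi's conjecture predicts $m_{\la\mu}$ orbits of components, where $\mu$ is the least dominant coweight above $\nu_\ga$. The main theorem of \cite{Chi17} is the following case, in which $\mu=\nu_\ga$.

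\begin{thmB}
\leavevmode
\begin{enumerate}
\item If $\ga$ is split, with Newton point $\mu$, then $G_\ga(F)$ has exactly $m_{\la\mu}$ orbits on $\Irr(X_\ga^\la)$.
\item If $\nu_\ga=0$, then $G_\ga(F)$ has exactly one orbit on $\Irr(X_\ga^0)$. Otherwise $X_\ga^0$ is empty.
\end{enumerate}
\end{thmB}

The whole proof of (1) is \S\ref{split-section}, about one page. In place of the chain of fibrations we construct an isomorphism
\[X_\ga^\la\cap S_0\;\cong\;(S_{w_0\mu}\cap\Gr_\la)\times\bA^r,\]
where the $S_\nu$ are the semi-infinite orbits. The point is to make the valuation of $\ga$ antidominant and then choose normal forms on both sides, so that nothing has to be truncated. As in \cite{Chi17}, the link to the dual group is the theorem of Mirkovi\'c and Vilonen.

Theorem A and part (2) are deduced from the split case. The dimension of an open subset of $X_\ga^\la$ is $\delta(\ga,\la)$ plus the excess dimension of a fiber of the Steinberg map on jets. The excess is nonnegative by Krull's theorem. By semicontinuity it does not decrease when $\vp$ is replaced by a high power $\vp^m$. For suitable $m$ this substitution splits $\ga$, and for split elements the excess is zero.

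Several ideas are borrowed. Slicing by semi-infinite orbits and inducting on the height of roots go back to \cite[\S5]{KL}, and the comparison with Mirkovi\'c--Vilonen cycles to \cite{GHKR,Chi17}. Descent of finiteness from a splitting field is also from \cite{KL}. The eigenvalue count that produces $c(\ga)/2$ is Bezrukavnikov's \cite{Be}. Proposition~\ref{comparison} is a dimension version of the Weyl integration formula, in the spirit of \cite{DL}; for Lie algebras, jets of the Chevalley map are related to affine Springer fibers in \cite{BKV}. The torsor argument in Lemma~\ref{arcs} is an elementary case of results in \cite{BCe}. Semicontinuity along a one-parameter action is a standard tool for jet schemes \cite{Mu,AGKS}. Transitivity on the regular locus for $\la=0$ is well known \cite{Ngo,Chi22}. To our knowledge, the product isomorphism for general $\la$ and the reduction by $\vp\mapsto\vp^m$ are new.

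\subsection{Organization of the article}
The classical results that we use are stated in \S\ref{recollection}. Theorem B(1) is proved in \S\ref{split-section}, which needs only \S\ref{MV-section}. Theorem A and Theorem B(2) are proved in \S\ref{general-section}.

\subsection{Notations and conventions}
\subsubsection{Group theoretic notations}
Fix a Borel subgroup $TU$ of $G$, with $T$ a maximal torus of dimension $\ell$. Let $\La=X_*(T)$, and let $W$ be the Weyl group, with longest element $w_0$. An element of $G(F)$ is \emph{split}, or \emph{unramified}, if it is conjugate into $T(F)$. Put $\fk=\fg(\cO)$ and $K_n=\ker(K\to G(\cO/\vp^n))$. For lattices $\fa,\fb$ in an $F$-vector space, put
\[[\fa:\fb]=\dim_k\fa/(\fa\cap\fb)-\dim_k\fb/(\fa\cap\fb).\]

\subsubsection{Scheme theoretic notations}
Locally closed subsets of $\Gr=G(F)/K$ carry their reduced structure. A subset of $G(F)$ or $\Gr$ is \emph{bounded} if it meets only finitely many double cosets $K\vp^\la K$. We write $LU$ and $L^+U$ for the loop and arc groups of $U$, and $\Irr$ for the set of irreducible components. Varieties need not be irreducible. The notation $n\gg0$ means ``for all sufficiently large $n$''.

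\section{Recollection of classical results}\label{recollection}
\subsection{Semi-infinite orbits}\label{MV-section}
Put $\Gr_\la=K\vp^\la K/K$ and $S_\nu=U(F)\vp^\nu K/K$ for $\nu\in\La$. The sets $S_\nu=\vp^\nu S_0$ are locally closed and partition $\Gr$, and $S_0=LU/L^+U$.

\begin{thm}[{\cite[Theorem 3.2, Corollary 7.4]{MV}, \cite[\S5.3]{Zhu}}]\label{MV}
The variety $S_\nu\cap\Gr_\la$ has $m_{\la\nu}$ irreducible components, each of dimension $\langle\rho,\la+\nu\rangle$.
\end{thm}

\subsection{The Steinberg map}\label{steinberg}
Choose a basis $\omega_1,\dots,\omega_\ell$ of $X^*(T)$ consisting of extensions of the fundamental weights of the derived group and a basis of $X^*(G)$. Let $\chi_i$ be the character of the irreducible representation of highest weight $\omega_i$, and let $\chi=(\chi_i):G\to\bA^\ell$. Its image $\fC$ is the open set where the coordinates coming from $X^*(G)$ are invertible. We use the following facts from \cite[\S\S1, 6, 8]{St} and \cite[I.5, II.3]{SS}.
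\begin{itemize}
\item The centralizer of a regular semisimple element is a maximal torus, and its geometric conjugacy class is a whole fiber of $\chi$.
\item The map $\chi$ is smooth on the open set $G^\reg$ of regular elements, and each geometric fiber of $G^\reg\to\fC$ is one conjugacy class.
\item The orbit maps for conjugation are separable.
\end{itemize}
They pass from the derived group $G_0$ to $G$ through the \'etale isogeny $Z(G)^\circ\times G_0\to G$.

Put $\omega=\sum\omega_i$, so that $2\omega-2\rho$ is a character of $G$. In the basis of invariant vector fields dual to the $\omega_i$, the Jacobian determinant of $\chi|_T$ is
\begin{equation}\label{jacobian}
J(t)=\omega(t)\prod_{\alpha>0}\bigl(1-\alpha(t)^{-1}\bigr).
\end{equation}
Indeed, it comes from a $W$-anti-invariant element of $\bZ[X^*(T)]$ with highest term $\omega$, so Weyl's denominator formula applies; compare \cite[8.2]{St}.

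\subsection{Hensel's lemma}
\subsubsection{}\label{hensel}
Let $f$ be a morphism of smooth $F$-varieties whose differential at a rational point maps a lattice $\fa$ onto a lattice $\fb$. Use \'etale coordinates to identify small neighborhoods of the point and of its image with neighborhoods of $0$ in the tangent spaces. For $n\gg0$, the map $y\mapsto\vp^{-n}f(\vp^ny)$ from $\fa$ to $\fb$ is given by convergent integral power series, congruent to $df$ modulo $\vp$. Hence $f$ maps the ball $\vp^n\fa$ onto the ball $\vp^n\fb$, bijectively if $df$ is injective. The same holds with coefficients in $k[[s]]$ instead of $k$.

\subsubsection{}\label{balls}
Small balls around $1\in G(F)$ are subgroups. Explicitly, let $\vp^b\fk\subset\fa\subset\vp^{-b}\fk$ with $b\ge1$, and let $n\ge3b$. In a faithful representation, $y\mapsto y-1$ gives an isomorphism of groups $K_{n-b}/K_{n+b}\cong\vp^{n-b}\fk/\vp^{n+b}\fk$. The ball $\vp^n\fa$ is the preimage $K_n(\fa)\subset K_{n-b}$ of $\vp^n\fa/\vp^{n+b}\fk$, and is independent of $b$. If $g$ stays in a bounded set and $n\gg0$, then $g^{-1}K_n(\fa)g=K_n(\Ad(g)^{-1}\fa)$. As $\det\Ad(g)=1$, it follows that for $N\gg n$
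\begin{equation}\label{ball-dim}
\dim\bigl(g^{-1}K_n(\fa)g/K_N\bigr)=[\vp^n\fa:\vp^N\fk].
\end{equation}

\section{The unramified case}\label{split-section}
Let $\ga$ be split and regular, with Newton point $\mu$. After conjugation, $\ga\in\vp^\nu T(\cO)$ with $\nu=w_0\mu$ \emph{antidominant}. For each positive root $\alpha$, the element $c_\alpha=1-\alpha(\ga)^{-1}$ is then nonzero and lies in $\cO$. Put $r_\alpha=\val c_\alpha$ and $r=\sum_{\alpha>0}r_\alpha$. Since $1-\alpha(\ga)=-\alpha(\ga)c_\alpha$, we have
\begin{equation}\label{d-split}
\tfrac12d(\ga)=r+\langle\rho,\nu\rangle.
\end{equation}

\subsection{A product decomposition}
\begin{thm}\label{product}
There is an isomorphism $X_\ga^\la\cap S_0\cong(S_\nu\cap\Gr_\la)\times\bA^r$.
\end{thm}
\begin{proof}
Write elements of $U$ as products $u=\prod_{\alpha>0}x_\alpha(u_\alpha)$ over the root subgroups, in a fixed order. By the commutator relations,
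\[(uv)_\alpha=u_\alpha+v_\alpha+\cdots,\qquad(u^{-1})_\alpha=-u_\alpha+\cdots,\]
where the dots stand for polynomials in the coordinates of smaller height than $\alpha$. Let $F_-=\vp^{-1}k[\vp^{-1}]$, and let $k[\vp]_{<j}$ be the space of polynomials of degree less than $j$. We have two decompositions
\[\text{(i)}\quad F=F_-\oplus\cO,\qquad\qquad\text{(ii)}\quad F=F_-\oplus k[\vp]_{<r_\alpha}\oplus c_\alpha\cO.\]
They remain valid with coefficients in any $k$-algebra, so the constructions below are morphisms of ind-schemes. Define
\begin{align*}
\Sigma&=\{u\in LU\mid u_\alpha\in F_-\text{ for all }\alpha\},\\
A&=\{a\in L^+U\mid a_\alpha\in k[\vp]_{<r_\alpha}\text{ for all }\alpha\}\cong\bA^r.
\end{align*}
By (i) and induction on height, multiplication $\Sigma\times L^+U\to LU$ is an isomorphism. So $u\mapsto uK$ identifies $\Sigma$ with $S_0$, and $y\mapsto\ga yK$ identifies $\Sigma$ with $S_\nu$.

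Now consider the equation
\begin{equation}\label{key}
(uv)^{-1}\ga\,(uv)=\ga\,y\,a,\qquad u,y\in\Sigma,\quad v\in L^+U,\quad a\in A.
\end{equation}
After multiplying on the left by $\ga^{-1}$, its $\alpha$-coordinate reads
\[c_\alpha u_\alpha+c_\alpha v_\alpha=y_\alpha+a_\alpha+\cdots,\]
where the dots involve only coordinates of $u,v,y,a$ of smaller height. We solve by induction on height. Given $(y,a)$, division by $c_\alpha$ and (i) give a unique solution $(u,v)$. Given $u$, (ii) gives a unique solution $(y,a,v)$. Thus \eqref{key} defines an isomorphism
\[S_0\cong S_\nu\times A,\qquad uK\mapsto(\ga yK,a).\]
Since $v$ and $a$ lie in $K$, equation \eqref{key} also gives $Ku^{-1}\ga uK=K\ga yK$. Hence $uK\in X_\ga^\la$ if and only if $\ga yK\in\Gr_\la$.
\end{proof}

\subsection{Dimension and components}
\begin{cor}\label{split}
Theorem A holds for split $\ga$, and Theorem B(1) holds.
\end{cor}
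\begin{proof}
Put $Y=X_\ga^\la\cap S_0$. By Theorems \ref{product} and \ref{MV}, $Y$ is a variety with $m_{\la\nu}=m_{\la\mu}$ components. By \eqref{d-split}, each has dimension $\langle\rho,\la+\nu\rangle+r=\delta(\ga,\la)$. Since $T(F)$ centralizes $\ga$,
\[X_\ga^\la=\bigsqcup_{\xi\in\La}\vp^\xi Y.\]
Being a variety, $Y$ is bounded. So any bounded set meets only finitely many translates of its closure. Removing the closed translates that miss a given point leaves a bounded open neighborhood of that point. Hence $X_\ga^\la$ is a scheme locally of finite type.

The strata $\vp^\xi Y$ are locally closed and pure of the same dimension, so taking closures identifies $\bigsqcup_\xi\Irr(\vp^\xi Y)$ with $\Irr(X_\ga^\la)$. Finally $G_\ga(F)=\vp^\La\times T(\cO)$. The first factor permutes the strata simply transitively. The second is connected and so preserves each component. The orbits therefore correspond to $\Irr(Y)$.
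\end{proof}

\section{The general case}\label{general-section}
Let $\ga$ be any regular semisimple element, and put $H=G_\ga$ and $X=X_\ga^\la$. Until \S\ref{zero-section} we assume $X\ne\varnothing$. Let $e=|W|$ and $E=k((\vp^{1/e}))$, with ring of integers $\cO_E$ and cyclic Galois group $\Gamma$ over $F$. The Galois action on the characters of $H$ is through $W$, and $e$ is invertible in $k$, so $H$ splits over $E$. We identify $H_E$ with $T_E$ by a conjugation; then $\Gamma$ acts on $\La$.

\subsection{Finiteness properties}
\begin{prop}\label{finite}
$X$ is a scheme locally of finite type.
\end{prop}
\begin{proof}
Apply \S\ref{split-section} over $E$, with the coweight $e\la$. Every $g\in G(F)$ with $gK\in X$ can then be written as $g=ty$, with $t\in H(E)$ and $y$ in a fixed bounded subset of $G(E)$. For $\sigma\in\Gamma$, the element $t^{-1}\sigma(t)=y\sigma(y)^{-1}$ stays bounded. So the valuation of $t$ in $\La_\bQ$ is within a bounded distance of its $\Gamma$-average, and hence of the lattice $\La^\Gamma$ of $F$-rational cocharacters of $H$. Thus $X$ is the union of the translates of one bounded set by the elements $\xi(\vp)$, $\xi\in\La^\Gamma$. We conclude as in Corollary~\ref{split}.
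\end{proof}

\subsection{Specialization to split elements}
\subsubsection{}
Put $n_i=-\langle\omega_i,w_0\la\rangle$. Every weight $\xi$ occurring in $\chi_i$ satisfies $\langle\xi,\la\rangle\ge-n_i$, so the formula
\[\psi_\la(z,h)=\bigl(z^{n_i}\chi_i(\la(z)h)\bigr)_{1\le i\le\ell}\]
defines a $k$-morphism $\bA^1\times G\to\bA^\ell$. It satisfies
\begin{equation}\label{power}
\psi_{m\la}(z,h)=\psi_\la(z^m,h).
\end{equation}
Let $\chi^\la=(\vp^{n_i}\chi_i)_i$ be the rescaled Steinberg map. For $h\in K$ we have $\chi^\la(\vp^\la h)=\psi_\la(\vp,h)\in\cO^\ell$.

\subsubsection{The excess}
To prove both remaining statements at once, we fix a closed subset $Z\subset G$ of one of two kinds: either $Z=G$, or $\la=0$ and $Z=G\setminus G^\reg$. In the first case put $X^Z=X$. In the second, let $X^Z$ be the closed set of points $gK\in X$ for which $g^{-1}\ga g$ reduces to a point of $Z$. A reader interested only in Theorem A can ignore $Z$.

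Let $x=\vp^\la h$ with $h\in K$ and $h(0)\in Z$. Let $L\subset\cO^\ell$ be a lattice, and choose $N\ge1$ with $\vp^N\cO^\ell\subset L$. In the smooth variety $\vp^\la K/K_N$ consider the closed subset
\[M^Z(x,L)=\{\vp^\la h'\mid h'(0)\in Z,\ \ \chi^\la(\vp^\la h')\in\chi^\la(x)+L\}.\]
We define the \emph{excess}, which does not depend on $N$, by
\[\epsilon^Z(x,L)=[\cO^\ell:L]-\codim_xM^Z(x,L).\]
If $L'\subset L$, then $M^Z(x,L')$ is cut out of $M^Z(x,L)$ by $[L:L']$ equations. Also $\epsilon^G(x,\cO^\ell)=0$. So Krull's theorem gives
\begin{equation}\label{krull}
\epsilon^Z(x,L)\le\epsilon^Z(x,L')\quad\text{for }L'\subset L,\qquad\qquad\epsilon^G(x,L)\ge0.
\end{equation}

\begin{lem}\label{specialize}
Let $x$ and $L$ be as above, with $x$ regular semisimple. There is an $m\ge1$ such that $x'=x(\vp^m)\in\vp^{m\la}K$ is split regular semisimple and
\[\epsilon^Z(x,L)\le\epsilon^Z(x',L')\]
for all sufficiently small lattices $L'$.
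\end{lem}
\begin{proof}
By \eqref{krull} we may assume $L=\vp^n\cO^\ell$ with $n\ge1$, and it suffices to treat $L'=L$. Take $m=ne$. The embedding $F\to F$, $\vp\mapsto\vp^m$, extends to $E$, so $x'$ is split.

Let $Z_n\subset G(\cO/\vp^n)$ be the preimage of $Z$, and consider the morphism
\[\bA^1\times Z_n\to\bA^1\times(\cO/\vp^n)^\ell,\qquad(s,h')\mapsto\bigl(s,\psi_\la(s\vp,h')\bigr).\]
Let $D(s)$ be the local dimension of its fiber at the point $(s,h(s\vp))$. For $s\ne0$, the automorphism $\vp\mapsto s\vp$ shows that $D(s)=D(1)=\dim_xM^Z(x,L)$. By upper semicontinuity \cite[13.1.3]{EGA}, $D(1)\le D(0)$. Modulo $\vp^n$ we have $h(\vp^m)\equiv h(0)$ and, by \eqref{power}, $\psi_{m\la}(\vp,h')\equiv\psi_\la(0,h')$. Hence $D(0)=\dim_{x'}M^Z(x',L)$.
\end{proof}

\subsection{A neighborhood of $\ga$}
It remains to relate the excess to $X$. For this we describe conjugation near $\ga$.

\subsubsection{}
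The $\cO$-group $(\mathrm{Res}_{\cO_E/\cO}T)^\Gamma$ is a model of $H$, and it is smooth because $e$ is invertible. Let $H_0\subset H(F)$ be its group of $\cO$-points, $H_n$ its $n$-th congruence subgroup, and $\fh_0=(\La\otimes\cO_E)^\Gamma$ its Lie algebra. Then $\dim H_0/H_n=n\ell$, and $H_n$ is the ball $\vp^n\fh_0$ for $n\gg0$. Let $L_\ga\subset F^\ell$ be the image of $\fh_0$ under the differential of $t\mapsto\chi^\la(\ga t)$ at $1$.

\begin{lem}\label{index}
$L_\ga$ is a lattice, and $[\cO^\ell:L_\ga]=\langle\rho,\la\rangle+\frac12d(\ga)+\frac12c(\ga)$.
\end{lem}
\begin{proof}
The index is the valuation of a determinant, which has three factors.

The first is $J(\ga)$. By \eqref{jacobian}, $J(\ga)^2=\pm(2\omega-2\rho)(\ga)\prod_\alpha(1-\alpha(\ga))$, with the product over all roots. As $\ga$ is conjugate into $K\vp^\la K$, we get $\val J(\ga)=\langle\omega-\rho,\la\rangle+\frac12d(\ga)$.

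The second comes from rescaling $\chi$, and has valuation $\sum n_i=\langle\rho,\la\rangle-\langle\omega-\rho,\la\rangle$.

The third is the determinant of a basis of $\fh_0$ relative to a basis of $\La$. Let a generator $\sigma$ of $\Gamma$ multiply $\vp^{1/e}$ by $\zeta$. Choose a basis $v_i$ of $\La\otimes k$ with $\sigma v_i=\zeta^{-j_i}v_i$ and $0\le j_i<e$. Then the $\vp^{j_i/e}v_i$ form a basis of $\fh_0$. Since $\sigma$ acts by an integral matrix, the nonzero $j_i$ are symmetric under $j\mapsto e-j$, and there are $c(\ga)$ of them. So this factor has valuation $\sum j_i/e=\frac12c(\ga)$.
\end{proof}

\subsubsection{}
Write $\fg(F)=\fg_\ga(F)\oplus\fm$, where $\fm$ is the image of $\Ad\ga-1$. Choose a lattice $\fm_0\subset\fm$ stable under the bounded group $H_0$, and put
\[\fp=\fh_0\oplus\fm_0,\qquad\fq=\fh_0\oplus(\Ad\ga^{-1}-1)\fm_0,\qquad P_n=K_n(\fp),\qquad Q_n=K_n(\fq).\]
Then $[\fp:\fq]=d(\ga)$. For $n\gg0$, the group $H_0$ normalizes $P_n$, we have $P_n\cap H_0=H_n$, and all elements of $\ga H_n$ are regular. The differential of $(u,t)\mapsto\ga^{-1}u\ga tu^{-1}$ at $(1,1)$ maps $\fp\oplus\fh_0$ onto $\fq$. So by \S\ref{hensel}, for $n\gg0$,
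\begin{gather}
\ga Q_n=\{u\tau u^{-1}\mid u\in P_n,\ \tau\in\ga H_n\},\label{tube}\\
\chi^\la:\ga H_n\to\chi^\la(\ga)+\vp^nL_\ga\quad\text{is bijective}.\label{slice}
\end{gather}
By \eqref{slice}, distinct elements of $\ga H_n$ are not conjugate. Each has centralizer $H$. Hence, if $g_0xg_0^{-1}\in\ga H_n$, then \eqref{tube} gives
\begin{equation}\label{transporter}
\{g\in G(F)\mid gxg^{-1}\in\ga Q_n\}=P_nH(F)g_0.
\end{equation}

The next lemma says that $g_0$ can follow $x$ along an arc. Put $V=k[[s]]$ and $R=V((\vp))$. We write $K(V)$, $K_1(V)$ and $H_n(V)$ for the groups defined as before with $V[[\vp]]$ in place of $\cO$.

\begin{lem}\label{arcs}
The following holds for $n\gg0$. Let $x\in\vp^\la K(V)$ satisfy $\chi^\la(x)\in\chi^\la(\ga)+\vp^nL_\ga[[s]]$, and let $g_0\in G(F)$ satisfy $g_0\,x|_{s=0}\,g_0^{-1}\in\ga H_n$. Then $g_0$ lifts to an element $g\in G(R)$ with
\[gxg^{-1}\in\ga H_n(V),\qquad g^{-1}\ga g\in xK_1(V).\]
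\end{lem}
\begin{proof}
Consider the affine $F$-variety $\tilde G=G\times_\fC H^\reg$, where $H^\reg=H\cap G^\reg$. The map
\[(H\backslash G)\times H^\reg\to\tilde G,\qquad(g,\tau)\mapsto(g^{-1}\tau g,\tau)\]
is an isomorphism, since it is bijective on geometric points and both sides are \'etale over $G$. By \S\ref{hensel} there is a $\tau\in\ga H_n(V)$ with $\chi(\tau)=\chi(x)$. Its discriminant is that of $\ga$ times a unit of $V[[\vp]]$, so $(x,\tau)\in\tilde G(R)$. The solutions of $g^{-1}\tau g=x$ therefore form an $H$-torsor over $R$. By \eqref{slice}, $g_0$ is a point of this torsor over $R/s=F$.

Over the factorial ring $R'=V((\vp^{1/e}))$ the torus splits, so the torsor has an $R'$-point. After multiplying by an element of $H(E)$, this point reduces to $g_0$. The obstruction to descending it to a lift of $g_0$ lies in the first cohomology of $\Gamma$ with values in
\[\ker\bigl(H(R')\to H(E)\bigr)\cong\bigl(1+sV[[\vp^{1/e}]]\bigr)^\ell.\]
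This group is uniquely $e$-divisible, so the obstruction vanishes and we obtain $g$.

Finally, $g^{-1}\ga g=x\,\phi(x,\tau)$, where $\phi:\tilde G\to G$ is the morphism induced by $(g,\tau)\mapsto g^{-1}\tau^{-1}\ga g$. It equals $1$ on the fiber $\tau=\ga$. So the matrix entries of $\phi-1$ are finite sums $\sum f_j(x,\tau)z_j(\tau)$ with $f_j\in F[\tilde G]$, $z_j\in F[H]$ and $z_j(\ga)=0$. At our points, the $f_j$ have poles in $\vp$ of bounded order, while the $z_j$ vanish to an order that tends to infinity with $n$. Hence $\phi(x,\tau)\in K_1(V)$ for $n\gg0$.
\end{proof}

\subsection{The dimension formula}
\begin{prop}\label{comparison}
Let $\Omega$ be a nonempty open subset of finite type of $X^Z$. For $n\gg0$,
\[\dim\Omega=\delta(\ga,\la)+\max_x\,\epsilon^Z(x,\vp^nL_\ga),\]
where $x$ runs over the elements of $\vp^\la K$ of the form $g^{-1}\tau g$ with $gK\in\Omega$ and $\tau\in\ga H_n$.
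\end{prop}
\begin{proof}
The preimage $\tilde\Omega$ of $\Omega$ in $G(F)$ is bounded. Take $n$ so large that the preceding statements hold and that $g^{-1}P_ng$ and $g^{-1}Q_ng$ lie in $K_1$ for all $g\in\tilde\Omega$. In particular $P_n$ fixes $\Omega$ pointwise. For $N\gg n$, the condition $gxg^{-1}\in\ga Q_n$ on $(g,x)\in\tilde\Omega\times\vp^\la K$ depends only on $gK_N$ and $xK_N$. It defines a closed subvariety
\[I\subset\tilde\Omega/K_N\times\vp^\la K/K_N.\]
On $I$ we have $x\in g^{-1}\ga gK_1$. Together with \eqref{tube} and \eqref{slice}, this shows that the second projection $\pi$ maps $I$ into
\[M=\{\vp^\la h\in\vp^\la K/K_N\mid h(0)\in Z,\ \ \chi^\la(\vp^\la h)\in\chi^\la(\ga)+\vp^nL_\ga\}.\]
By \eqref{tube}, $\pi(I)$ consists of the classes of the elements $x$ in the statement. For each of them, $M=M^Z(x,\vp^nL_\ga)$.

\emph{The set $\pi(I)$ is open in $M$.} Take a $V$-point of $M$ whose closed point is in $\pi(I)$, and lift it to $x\in\vp^\la K(V)$. There is a $g_0\in\tilde\Omega$ that conjugates $x|_{s=0}$ into $\ga H_n$. Let $g$ be its lift from Lemma~\ref{arcs}. Then $gK$ is a $V$-point of $X^Z$ with closed point in $\Omega$, so it lies in $\Omega$. Thus $(g,x)$ is a $V$-point of $I$. The constructible set $\pi(I)$ therefore contains every arc centered in it, and so it is open. Consequently
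\begin{equation}\label{max}
\max_x\,\epsilon^Z(x,\vp^nL_\ga)=n\ell+[\cO^\ell:L_\ga]-N\dim G+\dim\pi(I).
\end{equation}
We now compute $\dim I$ in two ways.

\emph{Fibers over $\Omega$.} A point of $\Omega$ has representatives $g$ with $g^{-1}\ga g\in\vp^\la K$. These form one coset of $K\cap\vp^\la K\vp^{-\la}$, a subgroup of codimension $\langle2\rho,\la\rangle$ in $K$. For each such $g$, the element $x$ ranges over $g^{-1}\ga g\cdot g^{-1}Q_ng$. By \eqref{ball-dim},
\[\dim I=\dim\Omega+N\dim G-\langle2\rho,\la\rangle+[\vp^n\fq:\vp^N\fk].\]

\emph{Fibers over $\pi(I)$.} By \eqref{transporter} and boundedness, a fiber of $\pi$ is the intersection of $\tilde\Omega/K_N$ with finitely many orbits of the group $H_0P_n$ on $G(F)/K_N$. An orbit through $g\in\tilde\Omega$ lies over $X^Z$, because $P_n$ fixes $gK$ and $H_0$ preserves $X^Z$. So it meets $\tilde\Omega/K_N$ in an open subset. The stabilizer of $gK_N$ is $gK_Ng^{-1}\subset P_n$, and $H_0P_n/P_n=H_0/H_n$. By \eqref{ball-dim} again,
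\[\dim I=\dim\pi(I)+n\ell+[\vp^n\fp:\vp^N\fk].\]

Comparing the two expressions with \eqref{max}, we find
\[\dim\Omega-\max_x\,\epsilon^Z(x,\vp^nL_\ga)=\langle2\rho,\la\rangle+[\fp:\fq]-[\cO^\ell:L_\ga].\]
Since $[\fp:\fq]=d(\ga)$, the right side equals $\delta(\ga,\la)$ by Lemma~\ref{index}.
\end{proof}

\begin{cor}\label{bound}
In the situation of Lemma~\ref{specialize},
\[\epsilon^Z(x,L)\le\dim(X_{x'}^{m\la})^Z-\delta(x',m\la).\]
\end{cor}
\begin{proof}
Apply Proposition~\ref{comparison} to the pair $(x',m\la)$ and a neighborhood $\Omega$ of the base point $K$. The element $x'$ itself occurs in the maximum. Now use Lemma~\ref{specialize} with $L'=\vp^nL_{x'}$ and $n\gg0$.
\end{proof}

\begin{thm}\label{dimension}
Every irreducible component of $X$ has dimension $\delta(\ga,\la)$.
\end{thm}
\begin{proof}
Take $Z=G$. Since $x'$ is split, the right side in Corollary~\ref{bound} is zero by Corollary~\ref{split}. With \eqref{krull}, this gives $\epsilon^G(x,L)=0$ for all regular semisimple $x\in\vp^\la K$ and all $L$. By Proposition~\ref{comparison}, every nonempty open subset of finite type of $X$ has dimension $\delta(\ga,\la)$.
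\end{proof}

\subsection{Irreducible components for $\la=0$}\label{zero-section}
Elements of $K$ have Newton point $0$, so $X_\ga^0$ is empty if $\nu_\ga\ne0$. The following result completes the proof of Theorem B.

\begin{thm}
If $\nu_\ga=0$, then $H(F)$ has exactly one orbit on $\Irr(X_\ga^0)$.
\end{thm}
\begin{proof}
Take $\la=0$ and $Z=G\setminus G^\reg$, and put $X^\reg=X\setminus X^Z$. We show that $X^\reg$ is a single $H(F)$-orbit and that it is dense.

Since $\nu_\ga=0$, we have $\chi(\ga)\in\fC(\cO)$. Let $C$ be the pullback of $G^\reg\to\fC$ along this point. By \S\ref{steinberg}, $C$ is smooth over $\cO$ and its special fiber is one conjugacy class. So $C$ has an $\cO$-point $x$. Tori over $F$ have trivial first Galois cohomology \cite[Ch.~X, \S7]{Se}, so $x=g^{-1}\ga g$ for some $g\in G(F)$. The orbit map $G_\cO\to C$ of $x$ is smooth and surjective on special fibers. By Hensel's lemma, $K$ is transitive on $C(\cO)$. This says that $X^\reg$ is the $H(F)$-orbit of $gK$.

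Suppose that $\ga$ is split. By Theorem~\ref{product}, each stratum $X\cap S_\xi$ is an affine space. The strata are permuted transitively by $H(F)$, so each meets the open set $X^\reg$. Hence $\dim X^Z<\delta(\ga,0)$ for split $\ga$.

Corollary~\ref{bound} now gives $\epsilon^Z(x,L)<0$ for every regular semisimple $x\in K$ with $x(0)\in Z$. By Proposition~\ref{comparison}, $\dim X^Z<\delta(\ga,0)$ for every $\ga$. So $X^\reg$ is dense, by Theorem~\ref{dimension}. Each component therefore contains a point of $X^\reg$ lying on no other component. An element of $H(F)$ that carries one such point to another does the same for the two components.
\end{proof}

\begin{thebibliography}{GHKR06}

\bibitem[AGKS26]{AGKS} A. Aizenbud, D. Gourevitch, D. Kazhdan and E. Sayag, \emph{The jet schemes of the nilpotent cone of $\mathfrak{gl}_n$ over $\mathbb{F}_\ell$ and analytic properties of the Chevalley map}, arXiv:2602.16384.

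\bibitem[Bez96]{Be} R. Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. \textbf{3} (1996), 185--189.

\bibitem[Bou15]{Bou} A. Bouthier, \emph{Dimension des fibres de Springer affines pour les groupes}, Transform. Groups \textbf{20} (2015), 615--663.

\bibitem[B\v{C}22]{BCe} A. Bouthier and K. \v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem[BC18]{BC} A. Bouthier and J. Chi, \emph{Correction to ``Dimension des fibres de Springer affines pour les groupes''}, Transform. Groups \textbf{23} (2018).

\bibitem[BKV22]{BKV} A. Bouthier, D. Kazhdan and Y. Varshavsky, \emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. \textbf{408} (2022).

\bibitem[Chi17]{Chi17} J. Chi, \emph{The geometry of some generalized affine Springer fibers}, arXiv:1710.11243.

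\bibitem[Chi22]{Chi22} J. Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, J. Inst. Math. Jussieu \textbf{21} (2022), 1--65.

\bibitem[Chi26]{Chi26} J. Chi, \emph{An overview of the geometry of Kottwitz--Viehmann varieties}, arXiv:2606.31078.

\bibitem[DL99]{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[GHKR06]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006), 467--511.

\bibitem[He23]{He23} X. He, \emph{On affine Lusztig varieties}, arXiv:2302.03203.

\bibitem[He25]{He25} X. He, \emph{Irreducible components of affine Lusztig varieties}, preprint, 2025.

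\bibitem[KL88]{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[KV12]{KV} R. Kottwitz and E. Viehmann, \emph{Generalized affine Springer fibres}, J. Inst. Math. Jussieu \textbf{11} (2012), 569--609.

\bibitem[Lus15]{Lu} G. Lusztig, \emph{Unipotent almost characters of simple $p$-adic groups}, Ast\'erisque \textbf{370} (2015).

\bibitem[MV07]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Mus02]{Mu} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Ng\^o10]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[Ser79]{Se} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

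\bibitem[Shi26]{Sh} R. Shimada, \emph{Regular loci of affine Springer fibers at very special parahoric level}, arXiv:2611.13601.

\bibitem[SS70]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[Ste65]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Zhu17]{Zhu} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017, 59--154.

\end{thebibliography}
\end{document}
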